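\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}
\newcommand{\slack}{\mathrm{slack}}
\newcommand{\td}{\tilde d}

\title{EFX Allocation of Indivisible Chores\\ with Bounded Surplus or Bounded Charity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When indivisible chores are divided among $n\ge 4$ agents with additive disutilities, envy-freeness up to any item (EFX) cannot always be achieved. For goods, EFX can always be achieved once at most $n-1$ goods are left to charity. To our knowledge, no counterpart was known for additive chores with any bound independent of the number of chores. We give two such counterparts, each with a polynomial-time algorithm.

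First, every instance has an EFX allocation with $O(n^6)$ surplus: all chores are allocated, together with $O(n^6)$ extra copies of chores.

Second, every instance has an EFX allocation that uses no copies and leaves only $n^{O(1)}$ chores unallocated. In both results EFX holds exactly, and the bounds depend neither on the number of chores nor on the disutilities.
\end{abstract}

\section{Introduction}
Discrete fair division asks how a set $M$ of $m$ indivisible items should be shared among $n$ agents with different preferences. Here the items are chores. Agent $i$ has a disutility $d_i(c)\ge0$ for each chore $c$, and her disutility for a bundle is the sum over its chores. An allocation $X=\langle X_1,\dots,X_n\rangle$ gives the bundle $X_i$ to agent $i$. She envies agent $j$ if $d_i(X_i)>d_i(X_j)$. Some envy is unavoidable with indivisible chores, and the strongest of the standard ways to limit it is the following.

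\paragraph{Envy-freeness up to any chore (EFX).} We call $X$ EFX if $d_i(X_i\setminus\{c\})\le d_i(X_j)$ holds for every two agents $i,j$ and every $c\in X_i$. The weaker notion EF1 asks this only for the chore of $X_i$ that $i$ dislikes most.

\medskip
He and Tao~\cite{HT} showed that for every $n\ge4$ there is an additive instance without an EFX allocation. The known guarantees for general instances weaken the inequality by a multiplicative factor. We keep the inequality exact and ask how many chores have to be added to an instance, or removed from it, before EFX becomes possible. Both numbers turn out to be polynomial in $n$, however large $m$ is.

\subsection{\boldmath EFX with Surplus for $n$ Agents}
Akrami, Chaudhury, Garg, Mehlhorn and Mehta~\cite{surplus} proposed surplus as the chores counterpart of charity. An allocation has \emph{$k$ surplus} if it allocates all of $M$ and at most $k$ additional copies of chores. They obtained EF1 and fractional Pareto optimality with $n-1$ surplus, and Mahara~\cite{Mahara} later proved that these two properties need no surplus. EFX does need surplus. Giving every chore to everybody shows that $(n-1)m$ copies suffice. Our first theorem removes the dependence on $m$.

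\begin{theorem}\label{thm:surplus}
Every instance with additive disutilities has an EFX allocation with $O(n^6)$ surplus. Such an allocation can be found in polynomial time.
\end{theorem}

An agent may receive several copies of one chore, as when a recurring task is assigned for several future periods. Fractional Pareto optimality cannot be added to the theorem, even for two agents (Section~\ref{sec:surplus}).

The difficulty is that an agent's envy must be smaller than her cheapest chore, whereas rounding a fractional allocation creates envy of the order of the most expensive chore. Our proof rests on three ideas.
\begin{enumerate}
\item We peel off cheap chores until the remaining disutilities have no large gaps. The peeled chores are collected in a few piles.
\item In the absence of gaps, a rounding error can be corrected with smaller and smaller chores. One agent's corrections disturb the other agents. We keep the disturbance proportional to the distance between the two disutility functions, and we prepare a margin against envy that is proportional to the same distance.
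\item We pad the bundles with cheapest chores. The amounts come from an assignment problem with rounded costs. Each agent's rounding grid is aligned with the only pile she might receive, so whoever holds a pile has no envy at all.
\end{enumerate}

\subsection{\boldmath EFX with Charity for $n$ Agents}
For goods, Caragiannis et al.~\cite{CGH} initiated the study of partial EFX allocations, and Chaudhury et al.~\cite{CKMS} proved that at most $n-1$ goods have to stay unallocated. The latter proof repeatedly gives an inclusion-minimal envied set to an agent who envies it. This step breaks down for chores. A bundle that looks heavy enough to everybody may contain, for each agent, a different chore that this agent finds superfluous (see~\cite{HT}). A bound of $n-1$ unallocated chores is known when all marginal disutilities are $0$ or $1$~\cite{TWYZ}. For general additive disutilities we are not aware of any earlier bound in terms of $n$ alone.

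\begin{theorem}\label{thm:charity}
Every instance with additive disutilities has an EFX allocation, without copies, that leaves at most $n^{O(1)}$ chores unallocated. Such an allocation can be found in polynomial time.
\end{theorem}

Without copies, the auxiliary chores needed for Theorem~\ref{thm:surplus} have to be found in the instance itself. We run a local search over scalings of the disutilities. Either it reveals that a few chores outweigh all the others, which is an easy case, or it divides the agents into clusters that have no envy toward each other and can be treated separately. The exponent that we obtain is large (it is $102$), and we have not tried to optimize it.

\subsection{Further Related Work}
EFX allocations of chores exist if $m\le 2n$, or if all agents but one order the chores in the same way~\cite{KMS}. They also exist for three agents and at most eight chores~\cite{Zhang}. For general additive instances, $4$-EFX allocations were shown to exist in~\cite{GMQ} and $2$-EFX allocations in~\cite{GM}. A factor of $3+\epsilon$ can be reached in polynomial time~\cite{Murhekar,Qin}, and no factor below $11/10$ can be guaranteed~\cite{Qin}. Discarding chores has been used to obtain maximin shares~\cite{BRS,MW}. Gorantla et al.~\cite{GMV} obtain envy-freeness when every item has sufficiently many copies, where the number of copies depends on the valuations.

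\section{Preliminaries}
We assume that $n\ge2$, that $M\ne\emptyset$, and that all disutilities are positive. Appendix~\ref{app:zero} justifies the last assumption. Statements about running time refer to rational input. Copies of a chore are treated as distinct chores with the same disutilities. Multiplying $d_i$ by a positive constant does not affect EFX, and we rescale freely. ``Cheap'' refers to small disutility, with ties broken in a fixed order.

A fractional allocation $x$ gives a share $x_{j,c}\ge0$ of chore $c$ to recipient $j$, where $\sum_j x_{j,c}=1$. A chore is \emph{split} if two of its shares are positive. For a real function $f$ on the chores we write $f(S)=\sum_{c\in S}f(c)$ and $f(x_j)=\sum_c x_{j,c}f(c)$. The first two lemmas are standard. The second is the longest-path argument known from envy-free subsidies~\cite{HS}.

\begin{lemma}\label{lem:round}
Given a fractional allocation $x$ and $k$ linear functions of $x$, one can compute a fractional allocation that has the same $k$ values, has its support inside that of $x$, and splits at most $k$ chores.
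\end{lemma}
\begin{proof}
The allocations with the first two properties form a polytope, given by nonnegativity, one equation per chore, and $k$ further equations. A vertex has no more positive coordinates than there are equations.
\end{proof}

\begin{lemma}\label{lem:match}
Let $(a_{ij})$ be an $n\times n$ matrix with $a_{ii}\le0$ and $a_{ij}\ge-\kappa$ for all $i,j$. Let the permutation $\sigma$ minimize $\sum_i a_{i\sigma(i)}$. Then $a_{i\sigma(i)}\le(n-1)\kappa$ for all $i$, and one can compute $r_1,\dots,r_n\in[0,n\kappa]$ with
\[a_{i\sigma(i)}+r_{\sigma(i)}\le a_{ij}+r_j\qquad\text{for all }i,j.\]
If the entries within each row differ by integers, then the $r_j$ are integers.
\end{lemma}
\begin{proof}
The numbers $a_{i\sigma(i)}+\kappa$ are nonnegative and sum to at most $n\kappa$. This gives the first claim. Give the arc from $\sigma(i)$ to $j$ the length $a_{i\sigma(i)}-a_{ij}\le a_{i\sigma(i)}+\kappa$. By the choice of $\sigma$, no cycle has positive length. Let $r_j$ be the length of a longest path ending in $j$, the empty path included.
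\end{proof}

The next definition expresses the absence of gaps. It is a quantitative form of Kakeya's classical condition for subset sums to fill an interval.

\begin{definition}
A set $S$ of chores is \emph{$(a,b)$-dense} for agent $i$ if every $c\in S$ satisfies
\[d_i(\{g\in S: d_i(g)<d_i(c)\})\ \ge\ a\cdot d_i(c)-b.\]
Sort $S$ by increasing $d_i$ and cut it into \emph{blocks} of $k$ consecutive chores, ignoring an incomplete last block. A \emph{$k$-sample} of $S$ for $i$ consists of one chore from each block.
\end{definition}

\begin{observation}\label{obs:dense}
Let $S$ be $(a,b)$-dense for $i$.
\begin{enumerate}
\item[(a)] Adding copies of chores of $S$, or passing to a prefix of the sorted order, preserves $(a,b)$-density. Removing $k$ chores leaves an $(a-k,b)$-dense set.
\item[(b)] Every $k$-sample is $(a/k-2,\,b/k)$-dense and has disutility at least $d_i(S)/k-2\max_{c\in S}d_i(c)$.
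\item[(c)] If $a\ge1$ and $0\le\tau\le d_i(S)$, one can find a subset of $S$ with disutility in $[\tau-b,\tau]$.
\end{enumerate}
\end{observation}
\begin{proof}
Part (a) follows from the definition. For (b), let $g_s$ be the chore taken from block $s$. If block $s$ is not the last one, its disutility is at most $k\,d_i(g_{s+1})$. This gives the bound on the total. Given $c$ in the sample, let $r$ be the first index with $d_i(g_r)=d_i(c)$. The chores of $S$ strictly cheaper than $c$ lie in the first $r$ blocks, so their disutility is at most $k\sum_{s<r}d_i(g_s)+2k\,d_i(c)$. This gives the density.

For (c), scan $S$ in decreasing order and take every chore that still fits into $\tau$. The unused part of $\tau$ is always at most $b$ plus the disutility of the unscanned chores. Taking a chore clearly preserves this. When $c$ is skipped, the unused part is less than $d_i(c)$, and density applies.
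\end{proof}

\begin{lemma}[Peeling]\label{lem:peel}
Given $a\ge1$ and $\xi\in(0,\infty]$, one can partition $M$ into a nonempty \emph{core} $K$ and sets $T_1,\dots,T_n$ such that the following holds for every $i$, where $\theta_i=\min_{c\in K}d_i(c)$. We have $d_i(T_i)\le a\min(\theta_i,\xi)$, and $\{c\in K:d_i(c)\le\xi\}$ is $(a,a\theta_i)$-dense for $i$.
\end{lemma}
\begin{proof}
Start with $K=M$. As long as density fails for some agent $i$ at some chore $c$, move all chores of $K$ that $i$ finds strictly cheaper than $c$ to $T_i$. Their disutility is less than $a(d_i(c)-\theta_i)$. In particular $d_i(c)>\theta_i$, so at least one chore moves, while $c$ stays. The new value of $\theta_i$ is $d_i(c)\le\xi$, and no $\theta_j$ decreases. Hence the bounds on all $T_j$ are maintained.
\end{proof}

\section{EFX for Prepared Instances}\label{sec:prepared}
Both theorems reduce to instances whose chores have been sorted into several roles. For $n$ agents, set
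\[B=2000n^4,\qquad \delta=\frac1{72nB},\qquad L=19n^2,\qquad H=n(n+1)(L+1),\qquad \epsilon=\frac1{3H}.\]

\begin{definition}\label{def:prepared}
A \emph{prepared instance} consists of a \emph{unit} $u_i>0$ for each agent and of the following disjoint sets of chores: \emph{base bundles} $A_1,\dots,A_n$, a nonempty \emph{bulk} $C$, a \emph{tail} $T$, a set $W_{ij}$ of \emph{witnesses} for each unordered pair of agents, and a \emph{reserve} $Q$. Scale each $d_i$, together with $u_i$, so that $d_i(C)=1$, and let $\Delta_{ij}=\max_{c\in C}|d_i(c)-d_j(c)|$. We require for all $i,j$:
\begin{enumerate}
\item[(P1)] $C$ is $(3B,6Bu_i)$-dense for $i$.
\item[(P2)] Bulk chores and witnesses satisfy $u_i\le d_i(c)\le\delta$. Base chores satisfy $d_i(c)\ge u_i$.
\item[(P3)] $d_i(A_i)\le d_i(A_j)+\frac1{100n^2}$ and $\sum_{c\in T}\min_k d_k(c)\le\frac1{24n}$.
\item[(P4)] If $\Delta_{ij}>0$, then $|W_{ij}|=16n^4$, and one of the functions $d_i-d_j$ and $d_j-d_i$ is at least $\Delta_{ij}/2$ on every chore of $W_{ij}$.
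\item[(P5)] The $H$-th cheapest chore of $Q$ for $i$ has disutility $u_i$. All chores of $Q$ have $d_i(c)\ge(1-\epsilon)u_i$, and at least $(n+2)H$ of them have $d_i(c)\le(1+\epsilon)u_i$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:prepared}
Given a prepared instance, one can compute in polynomial time an EFX allocation $X$ of the base bundles, the bulk, the tail, and some of the witnesses and reserve chores. Every $X_i$ contains a base bundle and satisfies $d_i(X_i)\le d_i(A_i)+2d_i(C)$.
\end{proposition}

The algorithm has three phases. Phase 1 allocates the base bundles, the tail and some witnesses. Phase 2 allocates the bulk so that the envy of agent $i$ drops to $O(n)u_i$. Phase 3 uses the reserve to reach EFX.

\subsection{Phase 1: Base Bundles, Piles and Witnesses}
Consider bundles $V_1,\dots,V_n$ together with real numbers $o_1,\dots,o_n$, which we call \emph{credits}. An agent with a larger credit will receive correspondingly less of the bulk. Define
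\[\slack(i,j)=\big(d_i(V_j)-o_j\big)-\big(d_i(V_i)-o_i\big).\]
Slacks add up when we unite disjoint allocations and add their credits. For $P\subseteq T$ let $p(P)=\min_k d_k(P)$. Agent $i$ is \emph{close} to $P$ if $d_i(P)\le p(P)+Lu_i$.

\begin{lemma}\label{lem:phase1}
One can partition $T$ into \emph{piles} so that every agent is close to at most one pile, and allocate all base bundles, all piles and some witnesses, with credits $|o_j|\le\frac1{16n}$, such that:
\begin{enumerate}
\item[(a)] $V_i$ contains one base bundle and at most one pile, and $d_i(V_i)\le d_i(A_i)+\frac12$;
\item[(b)] $\slack(i,j)\ge4n^2\Delta_{ij}$ for all $i,j$;
\item[(c)] $\slack(i,j)\ge4n^2\Delta_{ij}+Lu_i$ if $V_j$ contains a pile to which $i$ is not close.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Base bundles.} Apply Lemma~\ref{lem:match} to $a_{ij}=d_i(A_j)-d_i(A_i)$ with $\kappa=\frac1{100n^2}$. Give $A_{\sigma(i)}$ and the credit $-r_{\sigma(i)}$ to agent $i$. All slacks are nonnegative. Both $r_{\sigma(i)}$ and $d_i(A_{\sigma(i)})-d_i(A_i)$ are at most $\frac1{100n}$.

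\emph{Piles.} Group the chores of $T$ by an agent who finds them cheapest. This gives at most $n$ piles, with $\sum_P p(P)\le\frac1{24n}$. While some agent is close to two piles, merge them. A merge increases the sum by at most $2L\delta$. Finally, give each pile $P$ and the credit $p(P)$ to an agent attaining $p(P)$. She is close to $P$, so nobody gets two piles. All slacks are nonnegative, and $\slack(i,j)>Lu_i$ if $j$ holds a pile to which $i$ is not close.

\emph{Witnesses.} Let $\Delta_{ij}>0$ and $\lambda=\Delta_{ij}/4$, and name the two agents so that $d_i-d_j\ge2\lambda$ on $W_{ij}$. Divide $W_{ij}$ into $16n^2$ pools of $n^2$ chores. From each pool we allocate at most one chore per agent, with credits in $[-\delta,\delta]$, so that all slacks are nonnegative and both slacks between $i$ and $j$ are at least $\lambda$.

Let $v_k=d_k-d_j$, and say that $k$ \emph{accepts} $c$ if $v_k(c)\le\lambda$. While some agent accepts between $1$ and $n-1$ chores of the pool, delete these chores. This happens at most once per agent, so at least $n$ chores survive. Now each agent accepts either no chore or at least $n$ chores. Call the latter agents \emph{takers}. Agent $j$ is a taker and agent $i$ is not.

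Match the takers $k$ to distinct chores $c_k$ so that $\sum_k v_k(c_k)$ is minimum. By linear programming duality~\cite{SS}, there are prices $\rho(c)\ge0$, equal to zero on unmatched chores, such that $c_k$ minimizes $v_k(c)+\rho(c)$ over the pool. Taker $k$ gets $c_k$ and the credit $d_j(c_k)-\rho(c_k)$. The other agents get no chore and the credit $-\lambda$.

In the eyes of any agent $l$, disutility minus credit equals $v_l(c_k)+\rho(c_k)$ for a taker $k$, and $\lambda$ for everybody else. A taker accepts some unmatched chore, so her own value is at most $\lambda$. For $j$ it is at most $0$. A non-taker sees more than $\lambda$ at every taker, and $i$ sees at least $2\lambda$. This proves the claim on the slacks. The credit of a taker $k$ lies between $d_k(c_k)-\lambda$ and $\delta$, and $\lambda\le\delta$.

\emph{Total.} There are at most $8n^4$ pools. Each $|o_i|$, and each $d_i(V_i)-d_i(A_i)$, is therefore at most $\frac1{100n}+\frac1{24n}+2nL\delta+8n^4\delta\le\frac1{16n}$.
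\end{proof}

\subsection{Phase 2: Balancing the Bulk}
In the next lemma $u_i$ may be arbitrarily small compared to the chores that are being rounded.

\begin{lemma}\label{lem:balance}
Given credits $|o_j|\le\frac1{16n}$, one can compute a partition $U_1,\dots,U_n$ of $C$ with
\[d_i(U_i)+o_i\ \le\ d_i(U_j)+o_j+18nu_i+4n^2\Delta_{ij}\qquad\text{for all }i,j.\]
\end{lemma}

We describe the construction in four steps and then prove the lemma. Write $\|f\|=\sum_{c\in C}|f(c)|$ and $\eta=6n/B$. For a set $G$ of agents let $D_G=\max_{i,j\in G}\|d_i-d_j\|\le2$.

\paragraph{Step 1: Margins.} Starting from $[n]$, we recursively split every \emph{group} $G$ with $|G|\ge2$ into two child groups. If $D_G=0$, split arbitrarily and put $z_G=0$. Otherwise let $i,j\in G$ attain $D_G$, and let $S=\{c\in C:d_i(c)>d_j(c)\}$. Then $d_i(S)-d_j(S)=D_G/2$. Hence two consecutive values among the $d_k(S)$, $k\in G$, differ by at least $D_G/(2n)$. Let $\rho$ be their midpoint, and let $z_G\in[-1,1]^C$ equal $1-\rho$ on $S$ and $-\rho$ elsewhere. Split $G$ by the sign of $d_k(z_G)=d_k(S)-\rho$. Renumber the agents so that all groups are intervals. Each pair $(k,k+1)$ is then the \emph{boundary} between the children of exactly one group.

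For every agent $k$, also outside $G$, let $b_{k,G}=1$ if $d_k(z_G)<0$ and $b_{k,G}=0$ otherwise. Let $\bar b_G$ be the average of these $n$ numbers. Define
\[y_{k,c}=\frac1n+\frac1{2n^2}\sum_G(b_{k,G}-\bar b_G)\,z_G(c).\]
This is a fractional allocation of $C$ with all shares in $[\frac1{2n},\frac3{2n}]$. Every term $(b_{j,G}-b_{i,G})\,d_i(z_G)$ is nonnegative. For the smallest group $G$ containing two distinct agents $i$ and $j$, the term is at least $D_G/(4n)$. For this group, therefore,
\begin{equation}\label{eq:margin}
d_i(y_j)-d_i(y_i)\ \ge\ \frac{D_G}{8n^3}\ \ge\ 40\eta D_G .
\end{equation}

\paragraph{Step 2: Ladders.} Call a group $G$ with $|G|\ge2$ \emph{narrow} if $\eta D_G\le n\delta$. All non-singleton groups inside a narrow group are narrow. Omitting terms with denominator zero, here and below, define
\[\mu(c)=d_1(c)+\sum_{k=1}^{n-1}\frac{|d_k(c)-d_{k+1}(c)|}{\|d_k-d_{k+1}\|}.\]
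Then $\mu(C)\le n$ and $d_j\le2\mu$ for all $j$. Since groups are intervals,
\begin{equation}\label{eq:mu}
|d_i(c)-d_j(c)|\le D_G\,\mu(c)\qquad\text{whenever }i,j\in G.
\end{equation}
For a narrow group $G$ with boundary $(k,k+1)$, let $g$ be a member with the smallest unit, and put
\[\nu_G=\mu+n\cdot\frac{|d_k-d_g|+|d_{k+1}-d_g|}{D_G},\qquad\text{so that}\quad\nu_G(C)\le3n.\]
We choose a $B$-sample $\Lambda_G$ of $C$ for agent $g$, the \emph{ladder} of $G$. In each block we allow only the $B/2$ chores with the smallest $\nu_G$. A chore lies in fewer than $n\le B/2$ blocks altogether, so by Hall's theorem the ladders can be chosen disjoint. An allowed chore carries at most a $2/B$ fraction of the $\nu_G$-weight of its block. Thus
\begin{equation}\label{eq:ladder}
\mu(\Lambda_G)\le\nu_G(\Lambda_G)\le\eta .
\end{equation}
By (P1) and Observation~\ref{obs:dense}(b), $\Lambda_G$ is $(1,6u_g)$-dense for $g$, and $d_g(\Lambda_G)\ge\frac1B-2\delta\ge\frac1{2B}$. Let $\Lambda$ be the union of the ladders. Then $\mu(\Lambda)\le n\eta$.

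\paragraph{Step 3: Rounding.} For the current allocation $x$, define the \emph{excess} of agent $j$ as
\[s_j=d_j(x_j)+o_j-d_j(y_j).\]
Initially, $x$ divides every chore of $\Lambda_G$ equally between the two boundary agents of $G$, and $x_{j,c}=y_{j,c}+\alpha_j$ for $c\in C\setminus\Lambda$. We choose the $\alpha_j$ so that all excesses are equal. Let $\beta_j$ be the excess for $\alpha_j=0$. Then $|\beta_j|\le\frac1{16n}+2n\eta\le\frac1{8n}$. Put $\alpha_j=(t-\beta_j)/d_j(C\setminus\Lambda)$, where $t$ is the weighted average of the $\beta_j$ for which $\sum_j\alpha_j=0$. Since $d_j(C\setminus\Lambda)\ge\frac12$, we have $|\alpha_j|\le\frac1{2n}$. So $x$ is a fractional allocation, and every $s_j$ equals $t$.

Apply Lemma~\ref{lem:round} to $C\setminus\Lambda$, preserving all $d_i(x_j)$. Let $J$ be the set of at most $n^2$ chores of $C\setminus\Lambda$ that are now split. Apply the lemma again to $J$, preserving only the $n$ values $d_j(x_j)$. Give each of the at most $n$ chores of $J$ that are still split to an arbitrary agent. Now $\sum_j|s_j-t|\le2n\delta$.

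\paragraph{Step 4: Fine-tuning.} Process the narrow groups, parents before children. Let $G$ have boundary $(k,k+1)$, let $g$ be as in Step 2, and let $G'$ be the child containing $k$. Let $\bar s_G$ be the current average excess in $G$, and let $\tau=\sum_{j\in G'}(\bar s_G-s_j)$. Using Observation~\ref{obs:dense}(c), find a subset of $\Lambda_G$ whose disutility for $g$ is within $6u_g$ of $d_g(\Lambda_G)/2+\tau$. Replace the equal division of $\Lambda_G$ by giving this subset to $k$ and the rest to $k+1$. After the last group the allocation is integral. We call it $U$.

\begin{observation}\label{obs:tune}
Step 4 can be carried out, and $|s_j-t|\le18n\delta$ for all $j$ at its end. If $G$ is narrow and $i\in G$, then at the end $|s_i-\bar s_G|\le6nu_i+\eta D_G$.
\end{observation}
\begin{proof}
Let $e_G=6u_g+\eta D_G/n$. For a narrow group, $e_G\le7\delta$. By~\eqref{eq:ladder}, the sum of $|d_k-d_g|+|d_{k+1}-d_g|$ over $\Lambda_G$ is at most $\eta D_G/n$. So processing $G$ changes $s_k$ by $\tau$ and $s_{k+1}$ by $-\tau$, each up to an error of $e_G$. It changes $s_k+s_{k+1}$ by at most $\eta D_G/n\le e_G$.

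Consider the prefix sums $\pi_l=\sum_{j\le l}(s_j-t)$ for $0\le l\le n$. Initially $|\pi_l|\le2n\delta$. If $G=\{a+1,\dots,b\}$, then $\pi_k+\tau$ is a convex combination of $\pi_a$ and $\pi_b$. Hence processing $G$ increases $\max_l|\pi_l|$ by at most $7\delta$, and this maximum never exceeds $9n\delta$. It follows that $|s_j-t|\le18n\delta$ throughout, and that $|\tau|\le18n\delta=\frac1{4B}\le d_g(\Lambda_G)/2$. So the required subset always exists.

Right after $G$ is processed, the average excess of each child is within $e_G$ of $\bar s_G$. That average does not change until the child is processed, and never changes again if the child is a singleton. Sum these errors over the at most $n$ groups between $G$ and $\{i\}$. Each of them contains $i$, so its smallest unit is at most $u_i$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:balance}]
Let $i\ne j$, let $G$ be the smallest group containing both, and let $f=d_i-d_j$. By the definition of the excess,
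\begin{equation}\label{eq:three}
d_i(U_j)+o_j-d_i(U_i)-o_i=\big(d_i(y_j)-d_i(y_i)\big)+\big(f(U_j)-f(y_j)\big)+(s_j-s_i).
\end{equation}
We bound the middle term using~\eqref{eq:mu} and~\eqref{eq:ladder}.
\begin{itemize}
\item The bundle $U_j$ meets at most two ladders, which contribute at most $2\eta D_G$.
\item The shares of $y_j$ in $\Lambda$ contribute at most $\frac3{2n}\cdot n\eta D_G$.
\item Since $f(C)=0$, the shift $\alpha_j$ contributes $|\alpha_jf(C\setminus\Lambda)|=|\alpha_jf(\Lambda)|\le\frac12\eta D_G$.
\item The first rounding preserves $f(x_j)$, and the rest of Step 3 only affects $J$. This contributes at most $n^2\Delta_{ij}$.
\end{itemize}
Hence $|f(U_j)-f(y_j)|\le4\eta D_G+n^2\Delta_{ij}$.

For the last term we use Observation~\ref{obs:tune}. If $G$ is not narrow, then $|s_j-s_i|\le36n\delta<36\eta D_G$. If $G$ is narrow, then $|s_j-s_i|\le6n(u_i+u_j)+2\eta D_G$. In both cases~\eqref{eq:margin} pays for all multiples of $D_G$, so~\eqref{eq:three} is at least $-6n(u_i+u_j)-n^2\Delta_{ij}$.

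By (P1), the cheapest chore $c$ of $C$ for $i$ has $d_i(c)\le2u_i$. Thus $u_j\le d_j(c)\le2u_i+\Delta_{ij}$. The lemma follows because $6n+n^2\le4n^2$.
\end{proof}

\subsection{Phase 3: Padding}
Let $Y_j=V_j\cup U_j$, and rescale so that $u_i=1$ for all $i$. Lemmas~\ref{lem:phase1} and~\ref{lem:balance} give
\begin{equation}\label{eq:Y}
d_i(Y_j)-d_i(Y_i)\ge\begin{cases}L-18n&\text{if $Y_j$ contains a pile to which $i$ is not close,}\\ -18n&\text{always.}\end{cases}
\end{equation}
By (P2), a bundle without a pile contains only chores of disutility at least $1$ for everybody. We first decide how much padding each bundle needs, as if every padding chore had disutility exactly $1$.

\begin{lemma}\label{lem:grid}
One can permute the bundles among the agents and find integers $r_j\in[0,L]$ with the following properties. Write $Y_i$ for the new bundle of $i$. Let $\chi_i=0$ if it contains a pile and $\chi_i=1$ otherwise. Then
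\begin{equation}\label{eq:grid}
d_i(Y_i)+r_i-\chi_i\ \le\ d_i(Y_j)+r_j\qquad\text{for all }i\ne j.
\end{equation}
Call $(i,j)$ \emph{critical} if the two sides differ by less than $1/n$. The critical pairs form an acyclic digraph. The permutation raises no agent's disutility by more than $L$.
\end{lemma}
\begin{proof}
If $i$ is close to a pile, let $\phi_i$ be her disutility for the bundle containing that pile. Otherwise let $\phi_i=0$. Put
\[a_{ij}=\lfloor d_i(Y_j)-\phi_i\rfloor+\phi_i-d_i(Y_i)\qquad\text{and}\qquad\kappa=18n+1,\]
and note that $n\kappa\le L$. By~\eqref{eq:Y}, Lemma~\ref{lem:match} applies and yields integers $r_j$. If $Y_j$ contains a pile to which $i$ is not close, then $a_{ij}>L-\kappa\ge(n-1)\kappa$. So every minimizing permutation gives each pile to an agent who is close to it. Among the minimizing permutations, choose one with the least total disutility $\sum_i d_i(Y_{\sigma(i)})$. The disutility of an agent rises by at most $(n-1)\kappa+1\le L$.

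Reindex the bundles and the $r_j$ by their new owners, and let $v_{ij}=d_i(Y_j)+r_j-\phi_i$. Then $\lfloor v_{ii}\rfloor\le\lfloor v_{ij}\rfloor$, so $v_{ii}<v_{ij}+1$. If $\chi_i=0$, then $v_{ii}=r_i$ is an integer, so $v_{ii}\le v_{ij}$. This proves~\eqref{eq:grid}.

A critical pair satisfies $v_{ij}<v_{ii}-\chi_i+1/n$. For either value of $\chi_i$ this implies $\lfloor v_{ij}\rfloor\le\lfloor v_{ii}\rfloor$. So passing the bundles around a cycle of critical pairs gives another minimizing permutation. If all agents on the cycle hold piles, this permutation gives them piles to which they are not close, which is impossible. Otherwise the total disutility changes by less than $1-\sum_i\chi_i\le0$, where the sum is over the cycle. This contradicts our choice.
\end{proof}

The reserve chores have disutility only approximately $1$. We hand them out so that, for every critical pair $(i,j)$, the errors favor $i$.

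\begin{lemma}\label{lem:pick}
One can find disjoint sets $Z_i\subseteq Q$ with $d_i(Z_i)\le 2H$ such that the bundles $X_i=Y_i\cup Z_i$ form an EFX allocation.
\end{lemma}
\begin{proof}
Renumber the agents so that $i<j$ for all critical pairs $(i,j)$. Let $Q_0$ consist of the $H$ cheapest chores of $Q$ for each agent. The other chores of $Q$ have disutility at least $1$ for everybody. Let $t_k$ be the disutility of the $H$-th cheapest chore of $Q\setminus Q_0$ for agent $k$. By (P5), $1\le t_k\le1+\epsilon$. Call $c\in Q$ \emph{$k$-high} if $d_k(c)\ge t_k$. Fewer than $(n+1)H$ chores of $Q$ are not $k$-high. So for every agent $i$, at least $H$ chores are $k$-high and have $d_i(c)\le1+\epsilon$.

There are $n(L+1)$ \emph{slots}, and each agent \emph{owns} $L+1$ of them. The agents act in the order $1,\dots,n$. Agent $i$ picks one chore for every slot, beginning with the slots she owns, and then $r_i$ extra chores. She always picks her cheapest available chore of $Q$, subject to two rules. For a slot owned by an agent $k<i$, the chore must be $k$-high. Extra chores must lie outside $Q_0$.

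Let $Z_i$ be the set of her picks. Then $|Z_i|\le H/n$, so fewer than $H$ chores are gone at any pick. Thus every pick is possible and costs her at most $1+\epsilon$. Picks for her own slots cost her at most $1$, and extra picks at most $t_i$. Let $m_i$ be the disutility of her first pick. Then $1-\epsilon\le m_i\le1$. If $\chi_i=1$, this pick is a cheapest chore of $X_i$ for her. It therefore suffices to show
\[d_i(X_i)-d_i(X_j)\le\chi_im_i\qquad\text{for all }i\ne j.\]

Suppose $i>j$. Then $(i,j)$ is not critical, and $d_i(Z_j)-d_i(Z_i)\ge r_j-r_i-2\epsilon H/n$. Hence $d_i(X_i)-d_i(X_j)\le\chi_i-\frac1n+\frac2{3n}\le\chi_i-\epsilon\le\chi_im_i$.

Suppose $i<j$. For each slot, agent $i$ could have picked the chore that $j$ picked, so she finds her own pick at most as costly. For the $L+1$ slots owned by $i$, the picks of $j$ are $i$-high. The extra picks of $j$ cost $i$ at least $1$ each. Since $r_i\le L$ and $t_i\ge1$,
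\[d_i(Z_j)-d_i(Z_i)\ \ge\ (t_i-m_i)+L(t_i-1)+r_j-r_it_i\ \ge\ (1-m_i)+r_j-r_i .\]
With~\eqref{eq:grid} we get $d_i(X_i)-d_i(X_j)\le\chi_i-1+m_i\le\chi_im_i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:prepared}]
The allocation of Lemma~\ref{lem:pick} is EFX and contains all the required chores. In the scaling $d_i(C)=1$, we have $d_i(X_i)\le d_i(V_i)+1+(L+2H)\delta\le d_i(A_i)+2$. The three phases consist of polynomially many sorting steps, bipartite matchings and linear programs.
\end{proof}

\section{EFX + Surplus}\label{sec:surplus}
With copies, a prepared instance is easy to build.

\begin{proof}[Proof of Theorem~\ref{thm:surplus}]
Apply Lemma~\ref{lem:peel} with $a=3B$ and $\xi=\infty$. Let $T=\bigcup_iT_i$ and $u_i=\theta_i$, and let the base bundles be empty. The remaining sets are as follows.
\begin{itemize}
\item $C$ consists of $K$ and, for each agent, $1/\delta$ copies of the chore of $K$ that she dislikes most. Scale so that $d_i(C)=1$.
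\item $W_{ij}$ consists of $16n^4$ copies of a chore of $C$ that attains $\Delta_{ij}$.
\item $Q$ contains, for each agent, $(n+2)H$ copies of her cheapest chore of $K$.
\end{itemize}
Property (P1) follows from Observation~\ref{obs:dense}(a). Properties (P2), (P4) and (P5) hold by construction. Since $|C|\ge n/\delta$, we have $\theta_i\le\delta/n$. Hence $\sum_id_i(T_i)\le3B\delta=\frac1{24n}$, which gives (P3).

Proposition~\ref{prop:prepared} yields an EFX allocation that contains all of $K\cup T=M$. The number of copies is at most $n/\delta+8n^6+n(n+2)H=O(n^6)$.
\end{proof}

\paragraph{Remark.} No bounded surplus makes EFX compatible with fractional Pareto optimality. Fix $k$ and a sufficiently small $\gamma>0$. Take two agents and four chores $c_1,\dots,c_4$ with disutility pairs
\[(\gamma,2\gamma),\qquad(1,1+\gamma),\qquad(k+2+\gamma,\,k+2),\qquad(2\gamma,\gamma).\]
The ratio $d_1/d_2$ increases along this list. So in a fractionally Pareto optimal allocation, no chore of agent 1 comes later in the list than a chore of agent 2. Suppose such an allocation is EFX with $k$ surplus. By EFX, both agents hold a copy of $c_2$ or $c_3$. Hence agent 1 holds $c_1$, agent 2 holds $c_4$, and at most one of $c_2,c_3$ is held by both. The differences $s$ and $t$ between their numbers of copies of $c_2$ and of $c_3$ satisfy $(s,t)\ne(0,0)$ and $|s|\le k+1$. Thus $|s+t(k+2)|\ge1$. One agent therefore has envy at least $1-O((k+1)\gamma)$ while holding a chore of disutility $\gamma$, a contradiction.

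\section{EFX + Charity}\label{sec:charity}
In this section no copies are made, and to \emph{discard} a chore means to leave it unallocated. Let $q=10^6n^6$ and $h=q^{17}$. The number $q$ exceeds $3B$, $1/\delta$, $1/\epsilon$ and $(n+2)H$, also when these are defined for fewer than $n$ agents. For positive weights $w=(w_1,\dots,w_n)$, define
\[p_w(c)=\min\Big(1,\ \min_i w_id_i(c)\Big),\qquad F(w)=p_w(M),\qquad\Phi(w)=F(w)-q^{16}\sum_i\ln w_i .\]
Capped prices of this kind come from earning-restricted equilibria~\cite{GMQ,Qin}, and $\Phi$ is a capped form of the dual objective in~\cite{CKMN}. We write $vw$ for the coordinatewise product. A vector $v\in[\frac12,\frac32]^n$ is \emph{improving} if $\prod_iv_i\le1$ and $\Phi(vw)\ge\Phi(w)+1$.

\subsection{Either an Allocation or an Improving Vector}
\begin{lemma}\label{lem:step}
If $F(w)\le4h$, one can compute in polynomial time either an improving vector or an EFX allocation that discards at most $5h$ chores.
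\end{lemma}
\begin{proof}
Rescale so that all $w_i=1$, and write $p=p_w$. Let $\td_i(c)=\min(d_i(c),q^4)$, so that $p\le\td_i\le d_i$. If $p(\{c:d_k(c)\le2\})\le q^8$ for some agent $k$, then halving $w_k$ lowers $F$ by at most $q^8$ and is improving. Assume that there is no such agent.

\paragraph{Step 1: Tails and reserves.} Apply Lemma~\ref{lem:peel} with $a=q^5$ and $\xi=2$. Then $d_k(T_k)\le2q^5$ for all $k$. Hence $E_k=\{c\in K:d_k(c)\le2\}$ has $p(E_k)\ge q^8/2$. In particular, both $|E_k|$ and $d_k(E_k)$ are at least $q^8/2$.

At least $nq$ chores of $E_k$ have $d_k(c)\le(1+1/q)\theta_k$. This is clear if all chores of $E_k$ do. Otherwise, density at the cheapest chore above this threshold shows that those below it have total disutility at least $q^4\theta_k$. Set aside the $nq$ cheapest chores of $K$ for each agent. Choose disjoint sets $Q_1,\dots,Q_n$ of size $q$, with $Q_k$ among the $nq$ cheapest chores for $k$. Discard the other chores that were set aside.

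\paragraph{Step 2: Samples.} What is left of $E_k$ is $(q^5-n^2q,\,q^5\theta_k)$-dense for $k$ and has disutility at least $q^8/4$. By Hall's theorem, these $n$ sets have disjoint $n$-samples, because a block has $n$ chores and a chore lies in at most $n$ blocks. Let $S_k$ be the shortest prefix of the $k$-th sample with $d_k(S_k)\ge q^7$. Let $R$ consist of the chores of $K$ that were not set aside and are in no $S_k$.

As long as some agent $i$ has $\td_i(S_k)\le4nq^7$ and $S_k$ contains chores with $d_i(c)>q^4$, remove these chores from $S_k$ and discard them. Each agent causes this at most once for each $k$, so $S_k$ loses at most $4n^2q^3$ chores. Afterwards,
\begin{equation}\label{eq:clean}
\td_i(S_k)\le4nq^7\quad\text{implies}\quad d_i=\td_i\text{ on }S_k .
\end{equation}
Let $C_k$ be the $q$-sample of $S_k$ for $k$ that takes from each block a chore minimizing $\sum_i\td_i(c)/\td_i(S_k)$. Then $\td_i(C_k)\le\frac nq\,\td_i(S_k)$ for all $i$. By Observation~\ref{obs:dense},
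\begin{equation}\label{eq:Ck}
d_k(C_k)\ge\frac{q^6}2,\qquad\text{and $C_k$ is }\Big(\frac{q^4}{2n}+q,\ \frac{q^4}n\theta_k\Big)\text{-dense for $k$.}
\end{equation}
Indeed, the first density parameter is at least $\big((q^5-n^2q)/n-2-4n^2q^3\big)/q-2$.

\paragraph{Step 3: Clusters.} Let $S_k'=S_k\setminus C_k$, so that $\td_k(S_k')\le2q^7$. One of the $n$ numbers $3q^7,5q^7,\dots,(2n+1)q^7$ differs by at least $q^7$ from every $\td_i(S'_k)$, since agent $k$ excludes none of them and every other agent at most one. Call this number $\lambda_k$, and let $I_k=\{i:\td_i(S_k')<\lambda_k\}$. Then $k\in I_k$. An agent $i\in I_k$ has $\td_i(S_k)\le2\td_i(S_k')\le4nq^7$. So~\eqref{eq:clean} applies to her, and $d_i(C_k)\le4n^2q^6$.

Two agents are in the same \emph{cluster} if they belong to the same sets $I_k$. Let $y$ be the fractional allocation that divides every chore of $S'_k$ equally among the agents of $I_k$. Let $o_i=\sum_{k:\,i\in I_k}\lambda_k/|I_k|$. Let $\Gamma_{ij}=q^7/n$ if $i$ and $j$ are in different clusters, and $\Gamma_{ij}=0$ otherwise. Agent $i$ shares in $S_k'$ exactly when $\td_i(S_k')-\lambda_k$ is negative, and this difference is at least $q^7$ in absolute value. Therefore
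\begin{equation}\label{eq:gadget}
\td_i(y_j)-o_j\ \ge\ \td_i(y_i)-o_i+\Gamma_{ij}.
\end{equation}
We also have
\begin{equation}\label{eq:small}
\sum_io_i+p(M\setminus R)\ \le\ n(2n+1)q^7+2nq^5+n^2q+2nq^7\ \le\ q^8 .
\end{equation}

\paragraph{Step 4: Base bundles.} Consider fractional allocations $x$ of $R$ to the agents and to a recipient $0$ that stands for discarding. Agent $i$ may only share in chores with $d_i(c)\le2$. Solve the linear program
\[\min_{x,\ \ell\in\mathbb R}\quad\sum_{c\in R}x_{0,c}+\sum_id_i(x_i)+\frac12\sum_i\big|d_i(x_i)+o_i-\ell\big| .\]
Write the $i$-th term of the last sum as the maximum of $(v_i-1)(d_i(x_i)+o_i-\ell)$ over $v_i\in[\frac12,\frac32]$, and exchange minimum and maximum. The forbidden pairs have $v_id_i(c)>1$, so the optimal value equals
\[\max\Big\{p_v(R)+\sum_i(v_i-1)o_i\ :\ v\in[\tfrac12,\tfrac32]^n,\ \sum_iv_i=n\Big\}.\]

Suppose this value exceeds $p(R)+2$. Let $v$ attain it, and let $\rho=\max_i|v_i-1|$. Since $p_v\ge(1-\rho)p$, inequality~\eqref{eq:small} gives $F(v)>F(w)+2-\rho q^8$. Since $\ln(1+s)\le s-s^2/4$ for $|s|\le\frac12$, we have $\sum_i\ln v_i\le-\rho^2/4$. So $\Phi$ grows by more than $2-\rho q^8+\rho^2q^{16}/4\ge1$, and $v$ is improving.

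Otherwise there is a solution with $\sum_cx_{0,c}\le4h+2$ and
\[\sum_i\big(d_i(x_i)-p(x_i)\big)+\frac12\sum_i\big|d_i(x_i)+o_i-\ell\big|\le2 .\]
All terms here are nonnegative. It follows that $\td_i(x_j)+o_j\ge p(x_j)+o_j\ge d_i(x_i)+o_i-4$. Add~\eqref{eq:gadget}, and apply Lemma~\ref{lem:round} to $x+y$, preserving all values $\td_i(x_j+y_j)$ and $\sum_cx_{0,c}$. Discard the chores of recipient $0$ and the at most $n^2+1$ split chores. Let $A_i$ be the bundle that agent $i$ keeps. On her own shares $d_i=\td_i$, and $4+(n^2+1)q^4\le q^5$. Hence
\begin{equation}\label{eq:base}
d_i(A_j)-d_i(A_i)\ \ge\ \Gamma_{ij}-q^5\qquad\text{for all }i,j.
\end{equation}

\paragraph{Step 5: Solving each cluster.} An agent $k$ who is alone in her cluster receives $A_k\cup C_k\cup T_k$. For a cluster $G$ of size $n'\ge2$ we build a prepared instance, with the parameters of Section~\ref{sec:prepared} for $n'$ agents. Its base bundles are the $A_k$, its tail is $\bigcup_kT_k$, and its reserve is $Q=\bigcup_kQ_k$, where $k$ ranges over $G$. The unit $u_i$ is the disutility of the $H$-th cheapest chore of $Q$ for $i$. By Step 1, $\theta_i\le u_i\le(1+1/q)\theta_i$, and every chore of $K$ that was not set aside has $d_i(c)\ge u_i$. This gives (P5) and the lower bounds in (P2).

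Start with $C=\bigcup_{k\in G}C_k$. For $i,k\in G$ we have $i\in I_k$, because $k\in I_k$. So each $i\in G$ has $d_i(c)\le q^4$ on $C$ and $d_i(C)\le4n^3q^6$. We extract the witnesses by the maximum-determinant rule used for barycentric spanners~\cite{AK}. For each pair $\{i,j\}\subseteq G$, repeat the following $32(n')^4$ times: remove from $C$ two chores $c',c''$ that maximize $|d_i(c')d_j(c'')-d_i(c'')d_j(c')|$. At most $q$ chores are removed in total. What remains of $C$ is the bulk.

Let $f=d_i/d_i(C)-d_j/d_j(C)$ for the final $C$, and suppose that $\Delta_{ij}=\max_{c\in C}|f(c)|>0$. Then $d_i$ and $d_j$ are not proportional on $C$, so all the maximal determinants were nonzero. Fix a pair $c',c''$ removed for $\{i,j\}$. By Cramer's rule, the vector $(d_i(c),d_j(c))$ of any $c\in C$ is a linear combination of the vectors of $c'$ and $c''$ with coefficients in $[-1,1]$. Hence $|f(c')|+|f(c'')|\ge\Delta_{ij}$. So each removed pair contains a chore with $|f|\ge\Delta_{ij}/2$, and $f$ has the same sign on $16(n')^4$ of these chores. They form $W_{ij}$, which gives (P4).

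By~\eqref{eq:Ck}, $d_i(C)\ge d_i(C_i\cap C)\ge q^6/4$. After scaling to $d_i(C)=1$, bulk chores and witnesses thus have disutility at most $4/q^2$, the envy between base bundles is at most $4/q$, and $\sum_kd_k(T_k)\le8n/q$. This gives (P2) and (P3).

For (P1), return to the previous scaling and let $c\in C$ have $d_i(c)>2u_i$. If all of $C_i\cap C$ is strictly cheaper than $c$, the cheaper chores have disutility at least $q^6/4\ge3B\,d_i(c)$. Otherwise apply the density of $C_i\cap C$ at its cheapest chore of disutility at least $d_i(c)$. The chores strictly cheaper than $c$ then have disutility at least $\frac{q^4}{2n}(d_i(c)-2\theta_i)\ge3B(d_i(c)-2u_i)$.

Apply Proposition~\ref{prop:prepared} to every such cluster, and discard all chores that are still unused. EFX holds inside each cluster. Agent $i$ ends with disutility at most $d_i(A_i)+8n^3q^6$. The bundle of an agent from another cluster contains a base bundle of that cluster. By~\eqref{eq:base}, it costs $i$ at least $d_i(A_i)+q^7/n-q^5$, which is more. So there is no envy between clusters. The number of discarded chores is at most $n^2q+4n^3q^3+(4h+2)+(n^2+1)+nq\le5h$.
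\end{proof}

\subsection{Finding the Weights}
Improving vectors may drive $F$ toward zero. The next lemma handles the case in which a much larger multiple of $w$ still has a small value of $F$. Let $g=2^{n+3}h$.

\begin{lemma}\label{lem:few}
If $F(w)\ge h/4$ and $F(gw)<h$, one can compute an EFX allocation that discards fewer than $h$ chores.
\end{lemma}
\begin{proof}
Rescale so that all $w_i=1$. Since $F(gw)<h$, fewer than $h$ chores have $p(c)\ge1/g$, and the set $T$ of all other chores has $p(T)<h/g=2^{-n-3}$. At least $n$ chores have $p(c)\ge\frac18$, since otherwise $F(w)\le n+h/8+1<h/4$.

Give each chore of $T$ to an agent who finds it cheapest, and call all agents active. While an active agent $i$ envies an active agent $j$, move the whole bundle of $j$ to $i$ and make $j$ inactive. This at most doubles the disutility of $i$, and it happens at most $n-1$ times. So every active agent ends with disutility less than $\frac18$. Now give each inactive agent a single chore with $p(c)\ge\frac18$. The active agents envy nobody, and an agent with a single chore satisfies EFX.
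\end{proof}

\begin{algorithm}[tb]
\caption{$\mathtt{efxWithCharity}$}\label{alg:charity}
\begin{algorithmic}[1]
\If{$m<h$} \Return the empty allocation \EndIf
\State $w_i\gets1/\min_{c\in M}d_i(c)$ for all $i$
\Loop
  \While{$F(w)>2h$} $w\gets w/2$ \label{line:halve}\EndWhile
  \While{$h/2\le F(w)\le4h$}\label{line:inner}
    \If{Lemma~\ref{lem:step} yields an allocation} \Return it \EndIf
    \State $w\gets vw$ for the improving vector $v$
  \EndWhile
  \If{$F(w)<h/2$}
    \If{$F(gw)<h$} \Return the allocation of Lemma~\ref{lem:few} \EndIf
    \State $w\gets gw$
  \EndIf
\EndLoop
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:charity}]
Run Algorithm~\ref{alg:charity}. Initially $F(w)=m\ge h$, and no update lowers $F$ by more than a factor of $2$. So $h\le F(w)\le2h$ whenever the loop in Line~\ref{line:halve} ends, and $F(w)\ge h/4$ at all times. Thus both lemmas are applicable when they are called. The output is EFX and discards at most $5h=O(n^{102})$ chores.

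It remains to bound the running time. Let $\Pi=\prod_iw_i$. We claim that $\Pi$ is at least halved between two consecutive completions of Line~\ref{line:halve}. Improving vectors do not increase $\Pi$. If the loop in Line~\ref{line:inner} ends with $F(w)>4h$, then $w$ is halved next. If it ends with $F(w)<h/2$, then $F$ has lost more than $h/2$ while $\Phi$ has grown. So $\Pi$ has dropped by a factor of at least $e^{q/2}\ge2g^n$, and multiplying $w$ by $g$ raises it only by $g^n$. This proves the claim.

From $F(w)\ge1$ we get $w_i\ge1/d_i(M)$. So $\ln\Pi$ stays in an interval whose length is polynomial in the input size, and the outer loop has polynomially many iterations. During the loop in Line~\ref{line:inner} we have $F\le6h$. So $\Phi$ also stays in an interval of polynomial length, and this loop has polynomially many iterations too. To keep the numbers short, round each improving vector down to multiples of $1/(100h)$. This does not increase $\Pi$ and costs less than $\frac12$ in $F$, so $\Phi$ still grows by $\frac12$ in each iteration.
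\end{proof}

\section{Conclusion}
EFX allocations of additive chores need not exist, but every instance is close to one that has an EFX allocation. It suffices to add $O(n^6)$ copies, or to remove polynomially many chores in $n$, and either change can be found efficiently.

Our bounds are probably far from the truth. The example of He and Tao only shows that at least one copy, or one unallocated chore, can be necessary. We do not know whether $n-1$ suffices, as it does for goods, or even a constant. Whether three agents need any copy or any unallocated chore, which is the question on EFX raised in~\cite{surplus}, is not settled by our results.

\appendix
\section{Zero Disutilities}\label{app:zero}
Let $k=m+O(n^6)$ bound the number of chores, copies included, in the allocations of Theorems~\ref{thm:surplus} and~\ref{thm:charity}. Let $\gamma>0$ be a lower bound on all nonzero differences $|d_i(S)-d_i(S')|$, where $S$ and $S'$ consist of at most $k$ copies of chores. For rational input, the reciprocal of a common denominator will do. Add $\gamma/(k+1)$ to every disutility. All disutilities become positive, and every bundle gains less than $\gamma$. So a strict inequality $d_i(X_i\setminus\{c\})>d_i(X_j)$ in the original instance persists in the new one. Hence every such allocation that is EFX for the new instance is EFX for the original instance, also with respect to chores of disutility zero.

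\end{document}
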